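\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sSets}{\mathrm{sSets}}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lind}{\mathit{L}ind}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Codescent and the Isomorphism Conjectures]{A short proof of the
codescent reformulation of the Baum-Connes and Farrell-Jones conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balmer and Matthey's characterization of the Isomorphism Conjectures by
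codescent is deduced from a Quillen adjunction and a computation of fixed
points, without constructing any cofibrant approximation.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In \cite{BM}, Balmer and Matthey show that an Isomorphism Conjecture holds for
a group and all its subgroups exactly when a certain diagram of spectra
satisfies \emph{codescent}. Their argument rests on the theory developed in
\cite{BM1,BM2}. We give a direct proof, which applies to the same five
conjectures:
\begin{itemize}
\item[\textbf{(1)}] Baum-Connes, for $K^{\rm top}_*(C^*_rG)$;
\item[\textbf{(2)}] real Baum-Connes, for $KO^{\rm top}_*$ of the real reduced
$C^*$-algebra of $G$;
\item[\textbf{(3)}] Bost, for $K^{\rm top}_*(\ell^1G)$;
\item[\textbf{(4)}] Farrell-Jones, for $K^{\rm alg}_*(RG)$, with $R$ a ring;
\item[\textbf{(5)}] Farrell-Jones, for
$L^{\langle-\infty\rangle}_*(\Lambda G)$, with $\Lambda$ a ring with
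involution.
\end{itemize}

As in \cite{BM}, the conjectures are taken in the form due to Davis and L\"uck
\cite{DL}; see \cite{HP} for the comparison with the original forms. Let $\cS$
be the simplicial model category of spectra, with the stable equivalences. For
a discrete group $G$, let $\cC_G$ be the category of orbits $G/L$ and $G$-maps,
and let $\cD_G$ be its full subcategory of orbits with $L$ virtually cyclic.
Each conjecture comes with a functor $\mathcal X$ from groupoids and faithful
functors to cofibrant spectra, which sends equivalences to weak equivalences
(see \cite{DL,Joa} and \cite[\S\,2]{BM}). It defines a diagram
\[
X_G\colon\cC_G\longrightarrow\cS,\qquad
G/L\longmapsto\mathcal X\big(\overline{G/L}\big),
\]
where the transport groupoid $\overline{G/L}$ has an object for each
$x\in G/L$ and an arrow $x\to gx$ for each $g\in G$. Since $G/G$ is terminal in
$\cC_G$, every diagram $Y\in\cS^{\cC_G}$ has a natural \emph{assembly map}
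\[
\mu^G(Y)\colon\quad
\hocolim_{\cD_G}Y\longrightarrow\colim_{\cD_G}Y\longrightarrow Y(G/G).
\]
By naturality of $\hocolim\to\colim$, this is also the composite through
$\hocolim_{\cC_G}Y$ used in \cite{BM}. The conjecture for $G$ asserts that
$\mu^G(X_G)$ is a weak equivalence.

Fix one of the conjectures and a group $G$, and put $\cC:=\cC_G$ and
$\cD:=\cD_G$. Let $\cU(\cC,\cD)$ be $\cS^{\cC}$ with the model structure whose
weak equivalences and fibrations are tested at the objects of $\cD$ only
\cite[Thm.~3.5]{BM1}. A diagram $X$ \emph{satisfies $\cD$-codescent} if its
cofibrant replacement $QX\to X$ in $\cU(\cC,\cD)$ is a weak equivalence at every
object of $\cC$. Write $\cU(\cC)$ and $\cU(\cD)$ for $\cS^{\cC}$ and
$\cS^{\cD}$ with weak equivalences and fibrations tested at all objects, and
$\Ho(\cC)$ and $\Ho(\cD)$ for their homotopy categories. The restriction
$\res\colon\cU(\cC)\to\cU(\cD)$ has a left adjoint $\ind$, with left derived
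functor $\Lind\colon\Ho(\cD)\to\Ho(\cC)$.

For a subgroup $H\leqslant G$, let $\Phi_H\colon\cC_H\to\cC$ be the functor
which sends $H/L$ to $G/L$, and an $H$-map $H/L\to H/M$ to the unique $G$-map
$G/L\to G/M$ extending it. It sends $\cD_H$ into $\cD$.

\begin{Thm}\label{thm-cof}
If $Y$ is cofibrant in $\cU(\cC,\cD)$, then for every $H\leqslant G$ the map
\[
\mu^H(Y\Phi_H)\colon\quad\hocolim_{\cD_H}Y\Phi_H\longrightarrow Y(G/H)
\]
is a weak equivalence.
\end{Thm}

\begin{Thm}\label{thm-loc}
Let $\zeta\colon Y\to X_G$ be any weak equivalence in $\cU(\cC,\cD)$ with $Y$
cofibrant. For every $H\leqslant G$, the maps $\zeta(G/H)$ and $\mu^H(X_H)$ are
isomorphic as arrows of $\Ho(\cS)$. In particular, $\zeta(G/H)$ is a weak
equivalence if and only if the conjecture holds for $H$.
\end{Thm}

\begin{MThm}[Balmer-Matthey]
These three conditions are equivalent:
\begin{itemize}
\item[(i)] the conjecture holds for all subgroups of $G$;
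\item[(ii)] $X_G$ satisfies $\cD$-codescent;
\item[(iii)] $X_G$ lies in the essential image of
$\Lind\colon\Ho(\cD)\to\Ho(\cC)$.
\end{itemize}
\end{MThm}

The proof in \cite{BM} treats the orbit $G/G$ with an explicit cofibrant
approximation built in \cite{BM2}. It reaches the other orbits by the glossy
invariance and pruning theorems of \cite{BM1}, and obtains (iii) from a further
theorem of \cite{BM1}. A more recent point of view regards assembly as the
counit of a homotopy Kan extension, see for instance \cite[\S\,4]{BEKW}. To get
the Main Theorem that way, one needs the pointwise formula for such extensions
\cite{Cis} and a description of the comma categories $\cD\downarrow G/H$. One
must also compare $QX\to X$ with the derived counit, and the Bousfield-Kan
homotopy colimit with the derived colimit. None of these results is assumed
here. Instead, we observe that the source and the target of $\mu^H(Y\Phi_H)$ are
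both left Quillen functors of $Y$. Comparing their right adjoints only involves
the objects of $\cD$, and there it comes down to listing fixed cosets. The
cofibrant diagrams are never described.

The ingredients have precedents. Comparing left Quillen functors through their
adjoints is a standard device \cite[Cor.~1.4.4]{Hov}, and for $\cD=\cC$,
Lemma~\ref{lem} below is the known homotopy invariance of weighted colimits, see
\cite[\S\,18.4]{Hir} and \cite{Gam}. The decomposition \eqref{eq-fix} is the one
behind the glossiness of $\Phi_H$ in \cite{BM}, and our weight $W$ is a variant
of the nerves of comma categories used in \cite{BM2}. The simplification lies in
applying these to an arbitrary cofibrant diagram, at all orbits at once.

\begin{Rem}
Theorem~\ref{thm-loc} contains \cite[Thms.~1.1 and~1.2]{BM}, for it shows that
codescent at $G/L$ amounts to the conjecture for $L$, whatever the ambient group
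$G$. The proofs work unchanged for any cofibrantly generated simplicial model
category $\cS$. They also allow the virtually cyclic subgroups to be replaced by
any set of subgroups of $G$ closed under conjugation, such as the finite ones.
\end{Rem}

\section{The proofs}

We write $[-,-]$ for morphisms in a homotopy category, and $Z^T$ for the
cotensor of a spectrum $Z$ with a simplicial set $T$. Besides the basic
properties of homotopy categories \cite[\S\,1.2]{Hov}, we use three textbook
facts.
\begin{itemize}
\item[(A)] The functor $Z\mapsto Z^T$ preserves fibrations and trivial
fibrations. If $Z$ is fibrant, then $T\mapsto Z^T$ preserves weak equivalences
\cite[\S\,9.3]{Hir}.
\item[(B)] In a Quillen adjunction $(F,R)$, the functor $F$ preserves cofibrant
objects, and the adjunction induces a bijection $[FY,Z]\cong[Y,RZ]$ for $Y$
cofibrant and $Z$ fibrant \cite[\S\,1.3]{Hov}.
\item[(C)] An objectwise weak equivalence of objectwise cofibrant diagrams
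induces a weak equivalence of homotopy colimits \cite[Thm.~18.5.3]{Hir}.
\end{itemize}
For a \emph{weight} $W\in\sSets^{\cC\op}$ and a diagram $Y\in\cS^{\cC}$, let
$W\otimes_{\cC}Y$ be the coend of the spectra $|W(c)|_+\wedge Y(c)$. We use the
same notation over other categories, and for diagrams of simplicial sets. Sets
are viewed as discrete simplicial sets. The Yoneda lemma gives
$\mor_{\cC}(-,c)\otimes_{\cC}Y\cong Y(c)$ and
$W\otimes_{\cC}\mor_{\cC}(c,-)\cong W(c)$.

\begin{Lem}\label{lem}
Let $Y$ be cofibrant in $\cU(\cC,\cD)$. Then $Y$ is objectwise cofibrant. If a
map of weights $w\colon W\to W'$ is a weak equivalence at every object of $\cD$,
then $w\otimes_{\cC}Y$ is a weak equivalence.
\end{Lem}

\begin{proof}
For any weight $W$, the functor $W\otimes_{\cC}-\colon\cU(\cC,\cD)\to\cS$ has
the right adjoint $Z\mapsto Z^W$, where $Z^W(c):=Z^{W(c)}$. By (A), this is a
Quillen adjunction. So $W\otimes_{\cC}Y$ is cofibrant, and taking
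$W=\mor_{\cC}(-,c)$ shows that $Y(c)$ is cofibrant.

Let $Z$ be a fibrant spectrum. By (A), $Z^w\colon Z^{W'}\to Z^W$ is a weak
equivalence in $\cU(\cC,\cD)$. By (B), composition with $w\otimes_{\cC}Y$ is
therefore a bijection
\[
[W'\otimes_{\cC}Y,Z]\cong[Y,Z^{W'}]
\xrightarrow{\ \cong\ }[Y,Z^{W}]\cong[W\otimes_{\cC}Y,Z].
\]
Hence $w\otimes_{\cC}Y$ is invertible in $\Ho(\cS)$, that is, a weak
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cof}]
Write $\Phi:=\Phi_H$. By definition,
$\hocolim_{\cD_H}Y\Phi=E\otimes_{\cD_H}Y\Phi$, where $E(d)$ is the nerve of
$(d\downarrow\cD_H)\op$. Each $E(d)$ is contractible, because
$d\downarrow\cD_H$ has an initial object. For $c\in\cC$, put
\[
W(c):=E\otimes_{\cD_H}\mor_{\cC}(c,\Phi(-)).
\]
Collapsing $E$ to a point and composing with the projections
$\Phi(H/L)=G/L\to G/H$ defines a map of weights
$w\colon W\to\mor_{\cC}(-,G/H)$. Interchanging coends and applying Yoneda gives
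$W\otimes_{\cC}Y\cong E\otimes_{\cD_H}Y\Phi$. This identifies
$w\otimes_{\cC}Y$ with $\mu^H(Y\Phi)$, since both maps collapse $E$ and apply
$Y$ to the projections. By Lemma~\ref{lem}, it remains to see that $w(G/K)$ is a
weak equivalence when $K$ is virtually cyclic.

Choose a representative $g$ of each coset $gH$ in
$(G/H)^K=\mor_{\cC}(G/K,G/H)$. Then $K^g:=g^{-1}Kg$ is a virtually cyclic
subgroup of $H$. The points of $G/L$ above $gH$ are the $gx$ with $x\in H/L$,
and $K$ fixes $gx$ exactly when $K^g$ fixes $x$. Sorting the $K$-fixed points of
$G/L$ by their image in $G/H$, we get
\begin{equation}\label{eq-fix}
\mor_{\cC}(G/K,G/L)\;\cong\coprod_{gH\in(G/H)^K}\mor_{\cD_H}(H/K^g,H/L).
\end{equation}
This is natural in $H/L\in\cD_H$, as $\Phi(f)(gx)=gf(x)$ for every $H$-map $f$.
By Yoneda again,
\[
W(G/K)\;\cong\coprod_{gH\in(G/H)^K}E(H/K^g),
\]
and $w(G/K)$ collapses the contractible summand indexed by $gH$ to the point
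$gH$. So it is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loc}]
Again write $\Phi:=\Phi_H$. The inclusions $H/L\subset G/L$ and $H\subset G$
define a functor from the $H$-transport groupoid of $H/L$ to the $G$-transport
groupoid of $G/L$, strictly natural in $H/L\in\cC_H$. It is an equivalence,
since both groupoids are connected and it is the identity on the automorphism
group $L$ of the base coset. Applying $\mathcal X$ gives an objectwise weak
equivalence $X_H\to X_G\Phi$. Naturality of $\mu^H$ yields the commutative
diagram
\begin{equation}\label{eq-diag}
\begin{CD}
\hocolim_{\cD_H}X_H @>{\sim}>> \hocolim_{\cD_H}X_G\Phi
  @<{\sim}<< \hocolim_{\cD_H}Y\Phi\\
@V{\mu^H(X_H)}VV @V{\mu^H(X_G\Phi)}VV @V{\sim}V{\mu^H(Y\Phi)}V\\
X_H(H/H) @>{\sim}>> X_G(G/H) @<{\zeta(G/H)}<< Y(G/H).
\end{CD}
\end{equation}
The top maps are weak equivalences by (C), because $\Phi(\cD_H)\subset\cD$ and
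the three diagrams are objectwise cofibrant (by Lemma~\ref{lem} in the case of
$Y$). The right vertical map is a weak equivalence by Theorem~\ref{thm-cof}. So
$\mu^H(X_H)$ and $\zeta(G/H)$ are both isomorphic to the middle vertical map in
$\Ho(\cS)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm-loc}, applied to $QX_G\to X_G$, shows that (i) and (ii) are
equivalent.

The essential image of $\Lind$ consists of the objects of $\Ho(\cC)$ isomorphic
to $\ind A$ for some cofibrant $A\in\cU(\cD)$. Any such $\ind A$ is cofibrant in
$\cU(\cC,\cD)$, since $\res\colon\cU(\cC,\cD)\to\cU(\cD)$ preserves fibrations
and trivial fibrations by definition.

Assume (i), and let $A\to\res X_G$ be a cofibrant replacement in $\cU(\cD)$. As
$\cD$ is full in $\cC$, the unit $A\to\res\ind A$ is an isomorphism, so the
adjoint map $\ind A\to X_G$ is a weak equivalence in $\cU(\cC,\cD)$. By
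Theorem~\ref{thm-loc}, it is a weak equivalence at every orbit. This gives
(iii).

Assume (iii). Then a zig-zag of objectwise weak equivalences joins $X_G$ to some
$Y=\ind A$ with $A$ cofibrant. Both ends are objectwise cofibrant. Applying the
functorial cofibrant replacement of $\cS$ objectwise, we may suppose that all
the terms are. Let $H\leqslant G$. By Theorem~\ref{thm-cof}, $\mu^H(Y\Phi_H)$ is
a weak equivalence. By (C) and naturality along the zig-zag, so is
$\mu^H(X_G\Phi_H)$. The left square of \eqref{eq-diag}, which does not involve
$Y$, now gives (i).
\end{proof}

\end{document}
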